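\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[COUNTABLY COMPACT POWERS AND HYPERSPACES]{A SHORT CONSTRUCTION OF SUBSPACES OF \MakeLowercase{$\beta\omega$} WITH COUNTABLY COMPACT POWERS AND NON-PSEUDOCOMPACT HYPERSPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the ZFC theorem of Ortiz-Castillo, Rodrigues and Tomita that some space $X$ with $\omega\subseteq X\subseteq\beta\omega$ has $X^\kappa$ countably compact for all $\kappa<\mathfrak h$, while its hyperspace $\CL(X)$ is not pseudocompact. The space is built in $\mathfrak h$ steps, with one ultrafilter per step and no enumeration of sequences. It can have any infinite cardinality $\lambda=\lambda^\omega\leq2^{\mathfrak c}$, in particular $\mathfrak c$. We also give a short proof, under the original hypotheses, of the general theorem from which the example was first derived.
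\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kappa$, $\lambda$ and $\mu$ are cardinals, $\mathfrak c=2^\omega$, and $A\subseteq^*B$ means that $A\setminus B$ is finite. A family $\mathcal D\subseteq[\omega]^\omega$ is \emph{open dense} if every infinite subset of $\omega$ contains a member of $\mathcal D$, and every infinite set almost contained in a member of $\mathcal D$ belongs to $\mathcal D$. The least number of open dense families with empty intersection is $\mathfrak h$. The least length of a $\subseteq^*$-decreasing sequence in $[\omega]^\omega$ with no infinite pseudo-intersection is $\mathfrak t$. Both cardinals are regular, and $\omega_1\leq\mathfrak t\leq\mathfrak h\leq\mathfrak c$ (see \cite{Blass}).

The points of $\beta\omega$ are the ultrafilters on $\omega$, and $\omega^*=\beta\omega\setminus\omega$. For $A\subseteq\omega$ we have the clopen set $\overline A=\{q\in\beta\omega:A\in q\}$, and we put $A^*=\overline A\setminus\omega$. If $A$ is infinite, then $|A^*|=2^{\mathfrak c}$. This and the other standard topological facts used below are in \cite{En}.

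\smallskip

The hyperspace $\CL(X)$ is the set of nonempty closed subsets of $X$ with the Vietoris topology. A subbase consists of the sets $U^+=\{F:F\subseteq U\}$ and $U^-=\{F:F\cap U\neq\emptyset\}$ for $U$ open in $X$. A space is \emph{pseudocompact} if it has no unbounded continuous real function, and \emph{countably compact} if each of its sequences has an accumulation point.

For $p\in\omega^*$, a point $x$ is a \emph{$p$-limit} of a sequence $f$ if $f^{-1}[U]\in p$ for all neighborhoods $U$ of $x$ \cite{Ber}. The accumulation points of $f$ are exactly its $p$-limits for the various $p\in\omega^*$, and $p$-limits in a product are computed coordinatewise. A sequence $f$ in $\beta\omega$ has a unique $p$-limit, namely
\[
\hat f(p)=\bigl\{A\subseteq\omega:\{n:A\in f(n)\}\in p\bigr\}.
\]

\medskip

J. Ginsburg \cite{Ginsburg} showed that $\CL(X)$ is countably compact when all powers of $X$ are, and asked how the pseudocompactness of $\CL(X)$ is related to that of $X^\omega$. M. Hru\v s\'ak, F. Hern\'andez-Hern\'andez and I. Mart\'inez-Ruiz \cite{HHM} found in ZFC a space $X\subseteq\beta\omega$ for which $X^\omega$ is pseudocompact and $\CL(X)$ is not. Y. F. Ortiz-Castillo, V. O. Rodrigues and A. H. Tomita \cite{ORT} then obtained such a space, of cardinality $2^{\mathfrak h}$, with $X^\kappa$ countably compact for every $\kappa<\mathfrak h$. They derived it from a general theorem \cite[Theorem 2.2]{ORT}, proved by a recursion that enumerates the sequences in all small powers and maintains eleven inductive conditions. Recently Rodrigues, P. J. Szeptycki and Tomita \cite{RST} made the powers below $\mathfrak h$ $n$-cascade countably compact for all $n$. We do not consider that stronger property.

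In Section 2 we construct the ZFC example directly. Identify $\omega$ with the binary tree. It is enough that, for each $p\in\omega^*$, the space omit the $p$-limit of some branch. At step $\alpha<\mathfrak h$ we choose one ultrafilter $p_\alpha$ and add the $p_\alpha$-limits of all suitable sequences available so far, \emph{except those in the closure of the $\alpha$-th branch}. This exception produces the omitted points. It does no harm to the small powers, because a sequence can be thinned so that it accumulates on at most one branch. No sequences are enumerated and no list of forbidden points is kept. The hypothesis $\lambda^{<\mathfrak h}=\lambda$ on the size of the space also disappears, so we get an example of size $\mathfrak c$. For that size, \cite[Example 2.3]{ORT} gives the powers below $\mathfrak t$.

In Section 3 we prove the general theorem of \cite{ORT} as stated there. That proof keeps the outline of the original one, but treats $\lambda=\mathfrak c$ and $\lambda>\mathfrak c$ together and needs only three inductive conditions.

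Several ingredients come from earlier work. The use of a sequence of finite blocks to witness that $\CL(X)$ is not pseudocompact, and of the projection of an ultrafilter to the indices of the blocks, is from \cite{HHM}. Lemma \ref{omit} is the part of \cite[Lemma 2.1]{ORT} that we need, restricted to branches, where it has a much shorter proof. Thinning fewer than $\mathfrak h$ sequences at once to constant or discrete ones is from \cite[Example 2.5]{ORT}. Choosing accumulation points in $\beta\omega$ by counting goes back to J. Nov\'ak \cite{Novak}, and closing a space under $p$-limits is a standard method (see \cite{GS}). None of the results of \cite{HHM,ORT,RST} is used in our proofs.

\section{Countably compact powers of $X$ with $\CL(X)$ not pseudocompact}

We first fix some notation and prove two lemmas. Identify $\omega$ with the set of nodes of the tree $2^{<\omega}$, and let $C_n$ be its $n$-th level. Let $(B_\xi:\xi<\mathfrak c)$ list the branches without repetition, and let $b_\xi(n)$ be the node in $B_\xi\cap C_n$. Distinct branches have finite intersection, so $\overline{B_\xi}\cap B_\eta^*=\emptyset$ for $\xi\neq\eta$. For $p\in\omega^*$ put
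\[
Z_p=\{\hat b_\xi(p):\xi<\mathfrak c\}.
\]
Since $\hat b_\xi(p)\in B_\xi^*$, the set $Z_p$ is a subset of $\omega^*$ of size $\mathfrak c$. Moreover, \emph{the sets $Z_p$ are pairwise disjoint}: if $z\in Z_p$, then $p=\{P\subseteq\omega:\bigcup_{n\in P}C_n\in z\}$.

\begin{lemma}\label{omit}
If $\omega\subseteq X\subseteq\beta\omega$ and $X$ contains none of the sets $Z_p$, then $\CL(X)$ is not pseudocompact.
\end{lemma}

\begin{proof}
Suppose that $F\in\CL(X)$ is a $p$-limit of $(C_n:n\in\omega)$ for some $p\in\omega^*$, and let $\xi<\mathfrak c$. The open set $(X\setminus\overline{B_\xi})^+$ contains no $C_n$, so there is $q\in F\cap\overline{B_\xi}$. For each $A\in q$, the set $(X\cap\overline{A\cap B_\xi})^-$ is a neighborhood of $F$, and it contains $C_n$ exactly when $b_\xi(n)\in A$. Hence $b_\xi^{-1}[A]\in p$ for all $A\in q$, that is, $q=\hat b_\xi(p)$. As $\xi$ was arbitrary, $Z_p\subseteq F\subseteq X$, contrary to the hypothesis.

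So $(C_n:n\in\omega)$ has no accumulation point. Each $\{C_n\}=C_n^+\cap\bigcap_{k\in C_n}\{k\}^-$ is clopen in $\CL(X)$. Therefore the function with value $n$ at $C_n$ and $0$ elsewhere is continuous and unbounded.
\end{proof}

\begin{lemma}\label{thin}
For $f:\omega\to\beta\omega$, let $\mathcal D(f)$ be the family of all $A\in[\omega]^\omega$ such that either
\begin{enumerate}[label=\alph*)]
\item $f$ is constant on a cofinite subset of $A$, or
\item $\hat f$ is one-to-one on $A^*$, and $\hat f[A^*]$ meets at most one of the sets $B_\xi^*$.
\end{enumerate}
Then $\mathcal D(f)$ is open dense.
\end{lemma}

\begin{proof}
Both conditions pass to infinite sets almost contained in $A$. For density, let $A$ be infinite. If $f$ is constant on an infinite subset of $A$, we are done. Otherwise shrink $A$ so that $f$ is one-to-one on it.

A clopen set containing infinitely many of the points $f(n)$, $n\in A$, splits into two clopen pieces, one containing at least one of these points and the other infinitely many. Repeating this inside the second piece and shrinking $A$, we get pairwise disjoint sets $U_n\in f(n)$ for $n\in A$. For $p\in A^*$ and $P\subseteq A$ we have $P\in p$ if and only if $\bigcup_{n\in P}U_n\in\hat f(p)$. So $\hat f$ is one-to-one on $A^*$.

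If some $\overline{B_\xi}$ contains $f(n)$ for infinitely many $n\in A$, shrink $A$ to the set of these $n$. Then $\hat f[A^*]\subseteq\overline{B_\xi}$, which misses $B_\eta^*$ for $\eta\neq\xi$. If there is no such $\xi$, then $\hat f[A^*]$ misses all the clopen sets $\overline{B_\xi}$.
\end{proof}

We now come to the main construction. Call a sequence $f$ in $\beta\omega$ \emph{separating} if $\hat f$ is one-to-one on $\omega^*$.

\begin{theorem}\label{main}
Let $\lambda$ be an infinite cardinal with $\lambda^\omega=\lambda\leq2^{\mathfrak c}$. There is a space $X$ of cardinality $\lambda$ such that $\omega\subseteq X\subseteq\beta\omega$, $X^\kappa$ is countably compact for all $\kappa<\mathfrak h$, and $\CL(X)$ is not pseudocompact.
\end{theorem}

\begin{proof}
Note that $\mathfrak h\leq\mathfrak c\leq\lambda$, and suppose first that $\lambda<2^{\mathfrak c}$. We define sets $S_\alpha$ of size at most $\lambda$ for $\alpha<\mathfrak h$, writing $X_\alpha=\omega\cup\bigcup_{\beta<\alpha}S_\beta$. Let $S_0$ be any subset of $\omega^*\setminus B_0^*$ of size $\lambda$.

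Given $0<\alpha<\mathfrak h$, let $W_\alpha$ be the union of those $Z_p$ that meet $X_\alpha$. The $Z_p$ are disjoint and of size $\mathfrak c$, so $|W_\alpha|\leq\lambda$. There are at most $\lambda^\omega=\lambda$ separating sequences $f$ in $X_\alpha$, and for each of them at most $\lambda$ points $p\in\omega^*$ satisfy $\hat f(p)\in W_\alpha$. Since $\lambda<2^{\mathfrak c}$, we can choose $p_\alpha\in\omega^*$ with $\hat f(p_\alpha)\notin W_\alpha$ for all these $f$. Put
\[
S_\alpha=\{\hat f(p_\alpha):f\text{ is a separating sequence in }X_\alpha\}\setminus B_\alpha^*.
\]
Let $X=\omega\cup\bigcup_{\alpha<\mathfrak h}S_\alpha$. Then $|X|=\lambda$.

\smallskip

\emph{Claim 1.} $\CL(X)$ is not pseudocompact.

Since $S_\alpha\cap W_\alpha=\emptyset$ for $\alpha>0$, each $Z_p$ meets at most one $S_\alpha$. So if $Z_p\subseteq X$, then $Z_p\subseteq S_\alpha$ for some $\alpha$. This is impossible, because $Z_p$ meets $B_\alpha^*$ and $S_\alpha$ does not. Now apply Lemma \ref{omit}.

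\smallskip

\emph{Claim 2.} $X^\kappa$ is countably compact for $\kappa<\mathfrak h$.

Take a sequence in $X^\kappa$, with coordinates $f_\delta:\omega\to X$ for $\delta<\kappa$. By Lemma \ref{thin} there is $A\in\bigcap_{\delta<\kappa}\mathcal D(f_\delta)$. Passing to the subsequence indexed by $A$, we may assume that $A=\omega$. Thus each $f_\delta$ is either eventually constant, or separating with $\hat f_\delta[\omega^*]$ meeting at most one $B_\xi^*$.

As $\mathfrak h$ is regular and uncountable, all the $f_\delta$ are sequences in $X_\alpha$ for every sufficiently large $\alpha<\mathfrak h$. Choose such an $\alpha>0$, avoiding the at most $\kappa$ indices $\xi$ for which $B_\xi^*$ meets $\hat f_\delta[\omega^*]$ for some separating $f_\delta$. Then $\hat f_\delta(p_\alpha)\in S_\alpha$ if $f_\delta$ is separating, and $\hat f_\delta(p_\alpha)$ is a value of $f_\delta$ otherwise. Hence the sequence has a $p_\alpha$-limit in $X^\kappa$.

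\smallskip

It remains to treat $\lambda=2^{\mathfrak c}$. Take the space $X$ just built for $\mathfrak c$, and consider the topological sum $X\oplus\beta\omega$. It has size $2^{\mathfrak c}$ and lies between $\omega\oplus\omega$ and $\beta(\omega\oplus\omega)$. For $\kappa<\mathfrak h$, its $\kappa$-th power is a continuous image of $X^\kappa\times(\beta\omega\times2)^\kappa$, which is countably compact because the second factor is compact. Its hyperspace contains $\CL(X)$ as a clopen subspace, and so is not pseudocompact.
\end{proof}

Taking $\lambda=2^{\mathfrak h}$ gives \cite[Example 2.5]{ORT}. Taking $\lambda=\mathfrak c$ gives \cite[Example 2.3]{ORT}, with $\mathfrak h$ in place of $\mathfrak t$.

\section{Relating complements of small sets with the pseudocompactness of $\CL(X)$}

The next result is \cite[Theorem 2.2]{ORT}. Its hypothesis handles fewer than $\mu$ sequences at a time, so here we do enumerate sequences. The disjointness of the sets $Z_p$ keeps the recursion short: adding one point to $X$ obliges us to give up at most one other point.

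\begin{theorem}\label{general}
Suppose that the cardinals $\mu$ and $\lambda$ satisfy:
\begin{enumerate}[label=\alph*)]
\item $\omega_1\leq\mu\leq\mathfrak c\leq\lambda\leq2^{\mathfrak c}$, $\lambda^{<\mu}=\lambda$ and $\cf(\lambda)\geq\mu$;
\item $(\beta\omega\setminus Y)^\kappa$ is countably compact whenever $\omega\leq\kappa<\mu$ and $Y\in[\omega^*]^{<\lambda}$.
\end{enumerate}
Then there is a space $X$ of cardinality $\lambda$ such that $\omega\subseteq X\subseteq\beta\omega$, $X^\kappa$ is countably compact for all $\kappa<\mu$, and $\CL(X)$ is not pseudocompact.
\end{theorem}

\begin{proof}
For $\alpha<\lambda$ we choose $S_\alpha\subseteq\beta\omega$ and $T_\alpha\subseteq\omega^*$, both of size less than $\mu$, and write
\[
X_\alpha=\omega\cup\bigcup_{\beta<\alpha}S_\beta,\qquad Y_\alpha=\bigcup_{\beta<\alpha}T_\beta.
\]
For $\alpha<\lambda$ these two sets have size less than $\lambda$. This is clear if $\mu<\lambda$, and if $\mu=\lambda$ then $\lambda$ is regular by a).

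Partition $\lambda$ into sets $E_\beta$, $\beta<\lambda$, each of size $\lambda$. Once $X_\beta$ is known, list all sequences in the spaces $X_\beta^\kappa$, $\omega\leq\kappa<\mu$, as $(F_\alpha:\alpha\in E_\beta\setminus\beta)$, allowing repetitions. This is possible since $\lambda^{<\mu}=\lambda$. For $\alpha\in E_\beta\cap\beta$, let $F_\alpha$ be any sequence in $\omega^\omega$. Thus at step $\alpha$ we have a sequence $F_\alpha$ in some $X_\alpha^{\kappa_\alpha}$ with $\omega\leq\kappa_\alpha<\mu$. We require:
\begin{enumerate}
\item $X_\alpha\cap Y_\alpha=\emptyset$;
\item every $Z_p$ that meets $X_\alpha$ also meets $Y_\alpha$;
\item $F_\alpha$ has an accumulation point in $S_\alpha^{\kappa_\alpha}$, and $S_\alpha\not\subseteq X_\alpha$.
\end{enumerate}

Conditions (1) and (2) hold at $0$ and pass to limit ordinals. Assume them for $\alpha$. By (1) and b), $F_\alpha$ has an accumulation point in $(\beta\omega\setminus Y_\alpha)^{\kappa_\alpha}$. Let $S_\alpha$ consist of its coordinates and one point of $\beta\omega\setminus(X_\alpha\cup Y_\alpha)$. From each $Z_p$ that meets $S_\alpha$ but not $X_\alpha$, pick a point outside $S_\alpha$; we can do so because $|S_\alpha|<\mu\leq|Z_p|$. Let $T_\alpha$ be the set of points picked. The $Z_p$ are disjoint, so $|T_\alpha|\leq|S_\alpha|<\mu$. Now (3) holds for $\alpha$, and (1) and (2) hold for $\alpha+1$.

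Let $X=X_\lambda$, which has size $\lambda$ by (3). By (1) and (2) for $\alpha=\lambda$, no $Z_p$ is contained in $X$, so $\CL(X)$ is not pseudocompact by Lemma \ref{omit}. If $\omega\leq\kappa<\mu$, then any sequence in $X^\kappa$ lies in some $X_\beta^\kappa$ with $\beta<\lambda$, since $\cf(\lambda)>\kappa$. It is therefore some $F_\alpha$, and has an accumulation point in $X^\kappa$ by (3). The finite powers of $X$ are continuous images of $X^\omega$, so they are countably compact as well.
\end{proof}

For completeness we derive \cite[Example 2.4]{ORT}, following the argument given there.

\begin{example}
If $\mathfrak t<\mathfrak c=2^{\mathfrak t}$, there is a space $X$ of cardinality $\mathfrak c$ with $\omega\subseteq X\subseteq\beta\omega$ such that $X^{\mathfrak t}$ is countably compact and $\CL(X)$ is not pseudocompact.
\end{example}

\begin{proof}
We use Theorem \ref{general} with $\mu=\mathfrak t^+$ and $\lambda=\mathfrak c$. Condition a) holds because $\mathfrak c^{\mathfrak t}=2^{\mathfrak t}=\mathfrak c$ and $\cf(2^{\mathfrak t})>\mathfrak t$. For b), let $|Y|<\mathfrak c$ and let $f_\delta$, $\delta<\kappa\leq\mathfrak t$, be sequences in $\beta\omega\setminus Y$.

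For each $\delta$, every infinite $A\subseteq\omega$ has an infinite subset $A'$ with $\hat f_\delta[(A')^*]\cap Y=\emptyset$. Indeed, by Lemma \ref{thin} we may assume that $f_\delta$ is constant on $A$ or that $\hat f_\delta$ is one-to-one on $A^*$. In the first case take $A'=A$. In the second, the remainders of $\mathfrak c$ almost disjoint infinite subsets of $A$ have disjoint images under $\hat f_\delta$, and one of these images misses $Y$.

Since $\kappa\leq\mathfrak t$, we can therefore choose a $\subseteq^*$-decreasing sequence $(A_\delta:\delta<\kappa)$ of infinite sets with $\hat f_\delta[A_\delta^*]\cap Y=\emptyset$. By compactness there is $p\in\bigcap_{\delta<\kappa}A_\delta^*$, and $\hat f_\delta(p)\notin Y$ for every $\delta$.
\end{proof}

\section{Questions}

If $\omega\subseteq X\subseteq\beta\omega$ and $X^{\mathfrak c}$ is countably compact, then $\CL(X)$ is pseudocompact \cite[Theorem 3.2]{ORT}. So the range of exponents in Theorem \ref{main} is best possible when $\mathfrak h=\mathfrak c$. We do not know the answer to the following.

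\begin{question}
Does ZFC prove that there is a space $X$ with $\omega\subseteq X\subseteq\beta\omega$ such that $X^\kappa$ is countably compact for all $\kappa<\mathfrak c$ and $\CL(X)$ is not pseudocompact?
\end{question}

\end{document}
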